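# Collapses and imperfect revivals of a solitary wave of bosons in a ring potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ bosons with repulsive contact interactions on a ring, prepared in the product state of a Gross–Pitaevskii solitary wave. We derive the large-$N$ form of all reduced density matrices, uniformly on times $o(N^{3/2})$, for every value of the mean-field coupling and without truncating the single-particle basis. The wave collapses on the time scale $\sqrt N$ and revives on the scale $N$, with fractional revivals in between. We obtain the revival time in terms of elliptic integrals and the revival heights as Fredholm determinants. In contrast to the two-state model, the revivals generically remain imperfect as $N\to\infty$ and fade with time. One cause is that each Bogoliubov quasiparticle in the initial state displaces the revived wave by a finite angle.

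## 1. Introduction

Ultracold atoms can now be rotated in ring traps [1] and prepared in small, controlled numbers [2]. This raises the question of how a mean-field solitary wave evolves when the atom number $N$ is finite. Eriksson, Bengtsson, Karabulut, Kavoulakis and Reimann [3] found that its product state collapses after a time of order $\sqrt N$ and revives after a time of order $N$. Their derivation keeps two single-particle states and is restricted to weak coupling. Beyond that model, their evidence is numerical, with $N\le16$.

The relation between dark solitons and yrast states has a long history [4]. The spreading of a quantum soliton was studied in Refs. [5, 6]. Shamailov and Brand [7] showed numerically that it is governed by the curvature of the yrast line. Recent work treats wave packets with several holes [8] and conjectures a semiclassical formula for the equal-weight packet [9]. The packets of Refs. [6–9] have prescribed amplitudes on selected eigenstates. A product state also contains quasiparticles, which turn out to matter at the revival time.

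Rigorous mean-field limits for contact interactions [10] do not reach these time scales. The long-time estimates of Ref. [11] rely on dispersion, which is absent on a ring. To our knowledge, no earlier work determines the revivals of the product state in the untruncated model.

Here we do so for every coupling. We obtain (i) the revival time, (ii) the height, position and envelope of each full and fractional revival, and (iii) the generic imperfection and decay of the revivals. The Gaussian collapse anticipated in Refs. [3, 5, 7] is a special case.

Several ideas are borrowed. Expanding Baxter's relation around a finite-gap solution was done for spin chains by Gromov and Kazakov [12]; see Ref. [13] for the classical limit of the Bose gas. We invert the linearized relation as is done for loop equations of random matrices [14]. The mechanism of fractional revivals is that of Ref. [15].

In Sec. 2 we define the model, and in Sec. 3 we recall the two-state solution. Section 4 describes the mean-field problem and states the result, which is proved in Secs. 5–7. Section 8 discusses experiments, and Sec. 9 gives a summary.

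## 2. Model

We set $\hbar=1$ and measure energies in units of $\hbar^2/(2MR^2)$, where $M$ is the atom mass and $R$ the ring radius. Then

$$\hat H=-\sum_i\partial_{\theta_i}^2+2c\sum_{i<j}\delta(\theta_i-\theta_j),\qquad c=\frac{\pi\gamma}{N}.\tag{1}$$

We keep $\gamma>0$ fixed. (Reference [3] defines $\gamma$ with $N-1$ in place of $N$.) The mean-field energy is $\mathcal E[u]=\int|u'|^2+\pi\gamma\int|u|^4$. A solitary wave $e^{-i\mu t}\psi(\theta-\Omega t)$ satisfies

$$\mu\psi-i\Omega\psi'=-\psi''+2\pi\gamma|\psi|^2\psi,\qquad\|\psi\|=1.\tag{2}$$

We take the elliptic solution [16] whose density has minimal period $2\pi$, with angular momentum $\ell=\langle\psi,-i\psi'\rangle\in(0,1)$. Its energy is $e(\ell)$. Primes on $e$, $\Omega$ and other parameters of the wave denote derivatives with respect to $\ell$.

The many-body state is $\Psi(t)=e^{-i\hat Ht}\Psi_0$, with $\Psi_0=\psi^{\otimes N}$.

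Consider functions $f(u)=\sum_l\langle u^{\otimes l},F_lu^{\otimes l}\rangle$ with $\sum_lC^l\|F_l\|<\infty$ for all $C$. To such a function we associate the bounded operator
$$\hat f=\sum_lN^{-l}\sum_{i_1,\dots,i_l}F_l^{(i_1\dots i_l)},$$
where the particle indices are distinct. Sorting pairs of index tuples by the number of shared indices gives, in operator norm,

$$\hat f\hat g=\widehat{fg}+\frac1N\Big(\int\frac{\delta f}{\delta u}\frac{\delta g}{\delta\bar u}\Big)^{\wedge}+O(N^{-2}).\tag{3}$$

Our observables are bounded $q$-body operators $A$ that raise the angular momentum by an integer $m$. We write $A(u)=\langle u^{\otimes q},Au^{\otimes q}\rangle$ and $\langle A\rangle_t=\langle\Psi(t),\hat A\Psi(t)\rangle$. This includes all plane-wave matrix elements of all reduced density matrices. The choice $A=e^{im\theta}$ gives the $m$th harmonic of the density.

## 3. Two-state model

If only the plane waves with angular momenta $0$ and $1$ are kept, there is one state for each total angular momentum $L$. Its energy is $L+\gamma L(N-L)/N$, up to a constant. The density modulation is then multiplied by [3]

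$$\left[1-4\ell(1-\ell)\sin^2(\gamma t/N)\right]^{(N-1)/2}.\tag{4}$$

The revivals at multiples of $\pi N/\gamma$ are perfect because the level spacing is linear in $L$ and depends on nothing else. In the full model both properties fail at order $1/N$. Such corrections give phases of order one at the revival time, so they cannot be neglected for large $N$.

## 4. Beyond the two-state model

We begin with the mean-field problem. Let $\mathsf M(\theta,z)$ solve

$$\partial_\theta\mathsf M=\mathcal U\mathsf M,\qquad\mathsf M(0,z)=1,\qquad\mathcal U=\begin{pmatrix}-iz/2&\sqrt{\pi\gamma}\,\bar u\\ \sqrt{\pi\gamma}\,u&iz/2\end{pmatrix},$$

and put $\Delta(z;u)=\operatorname{tr}\mathsf M(2\pi,z)$. Contour integrals include the factor $1/(2\pi i)$ throughout. We use the following known facts [17].

**(C1)** The zeros of $\Delta^2-4$ are real. They are the endpoints of gaps $G_k$, $k\in\mathbb Z$, on which $(-1)^k\Delta\ge2$. A closed gap is a point $z_k$ at which $\mathsf M(2\pi)=(-1)^k$.

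**(C2)** If finitely many gaps are open, then $\Delta=2\cos p$ with $p=\pi z-W$, where $W$ is holomorphic outside the open gaps. The function $p$ increases along the bands between the gaps and equals $\pi k$ at the ends of $G_k$. At infinity,
$$W=\pi\gamma\left(\|u\|^2z^{-1}+\langle u,-iu'\rangle z^{-2}+\mathcal E[u]z^{-3}+\dots\right).$$
The actions are $I_k=(\pi\gamma)^{-1}\oint_{G_k}W$.

**(C3)** There is a real-analytic canonical diffeomorphism $u\mapsto(\zeta_k)$ from $L^2$ onto $\ell^2$, and likewise between the Sobolev spaces of order one. Its differential at $0$ is the Fourier transform. The actions $I_k=|\zeta_k|^2$ are determined by $\Delta$, and $I_k=0$ exactly when $G_k$ is closed. The norm squared is $\sum I_k$, the angular momentum is $\sum kI_k$, and $\mathcal E$ is analytic in the actions.

To apply these facts to $\psi$, set, for real $z$,
$$X_1=z^2-\Omega z-\mu+2\pi\gamma|\psi|^2,\qquad X_2=2\sqrt{\pi\gamma}\,[(z-\Omega)\psi-i\psi'].$$
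By Eq. (2), the matrix $\mathcal N=\begin{pmatrix}-iX_1&\bar X_2\\X_2&iX_1\end{pmatrix}$ obeys $\partial_\theta\mathcal N=[\mathcal U,\mathcal N]$. Hence $\mathcal N(0)$ commutes with $\mathsf M(2\pi)$, and $\Delta^2-4$ is the square of a meromorphic function times the quartic

$$y(z)^2=X_1^2-|X_2|^2=\prod_{i=1}^4(z-\alpha_i).\tag{5}$$

At most two gaps are therefore open. A single open gap gives a plane wave. If the two labels differ by $s$, a rotation by $2\pi/s$ changes only the phase of $\psi$, so $s=1$. Since $0<\ell<1$, we conclude that $I_0=1-\ell$ and $I_1=\ell$. We call this set of actions $I^*$.

Thus $\psi$ is unique up to phase and rotation and can be chosen analytic in $\ell$. The open gaps are $G_0=[\alpha_1,\alpha_2]$ and $G_1=[\alpha_3,\alpha_4]$. We choose $y\sim z^2$ at infinity, so that $y>0$ on the real axis outside $[\alpha_1,\alpha_4]$. From now on, $\Delta$, $p$ and $W$ refer to $\psi$.

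We next vary the actions. Fix $K\ge1$, and let $\Gamma$ consist of disjoint circles $\Gamma_k$, $|k|\le K$, with $\Gamma_k$ closely surrounding $G_k$. Let $\mathcal X$ be the space of functions that are holomorphic outside $\Gamma$, vanish at infinity, and have boundary values in $H^1(\Gamma)$. The Cauchy projection $\Pi:H^1(\Gamma)\to\mathcal X$ is bounded. Its kernel consists of the functions holomorphic inside $\Gamma$. Define the analytic map

$$\Phi(w)=\Big(\Pi\cos(\pi z-w),\ \big((\pi\gamma)^{-1}\textstyle\oint_{\Gamma_k}w\big)_{|k|\le K}\Big),\qquad\Phi(W)=(0,I^*).$$

Its derivative at $W$ is invertible. To see this, write $\sin p=gZ$ with $Z=y\prod_{k\ne0,1}(z-z_k)$, where $g$ is holomorphic and nonzero inside $\Gamma$. The equation $\Pi(h\sin p)=f$ has the solution $h=\Pi(f/g)/Z$. By Liouville's theorem, its homogeneous solutions are the polynomials of degree at most $2K$ divided by $Z$.

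If all $2K+1$ periods of a homogeneous solution vanish, it has no poles and decays as $z^{-2}$. It is then a multiple of $1/y$, and it vanishes because $\oint_{\Gamma_1}1/y\ne0$. The periods therefore fix the solution uniquely, which proves invertibility.

It follows that $w_0(I)=\Phi^{-1}(0,I)$ is analytic near $I^*$. For nonnegative $I$ it is the function $W$ of (C2), by local uniqueness. On $\sum I_k=1$ we use the variables $x=\sum kI_k$ and $I_k$, $k\ne0,1$. The derivatives of $w_0$ at $I^*$ are homogeneous solutions, fixed by their residues and their behaviour at infinity:

$$\frac{\partial w_0}{\partial x}=\frac{\pi\gamma}{y(z)},\qquad\frac{\partial w_0}{\partial I_k}=\frac{\pi\gamma\,y(z_k)}{y(z)(z-z_k)}.\tag{6}$$

Their $z^{-3}$ coefficients give $e'=\frac12\sum\alpha_i=\Omega$ and $\omega_k:=\partial\mathcal E/\partial I_k=y(z_k)$. The $\omega_k$ are the Bogoliubov frequencies in the rotating frame.

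By (C2), $p'=\pi P/y$, where $P$ is $\gamma$ plus the polynomial part of $y$ at infinity. Differentiating $\Delta(\alpha_i)=\pm2$ and $p(z_k)=\pi k$ with the help of Eq. (6) gives $\alpha_i'=\gamma/P(\alpha_i)$ and $z_k'=\gamma/P(z_k)$. Hence

$$\Omega'=\frac\gamma2\sum_i\frac1{P(\alpha_i)},\qquad\omega_k'=-\frac{\gamma\,\omega_k}{2P(z_k)}\sum_i\frac{z_k+\alpha_i-\Omega}{P(\alpha_i)}.\tag{7}$$

We claim that $\Omega'<0$. Since $\int_{G_k}P/|y|=0$, the quadratic $P$ has one zero in each open gap, so $P(\alpha_1)>0>P(\alpha_2)$. On $G_0$, $P$ lies below its decreasing chord, and $1/|y|$ is a symmetric weight times an increasing function. The weighted mean of the chord is therefore positive, and at most its value at the midpoint. This gives $P(\alpha_1)+P(\alpha_2)>0$, and so $1/P(\alpha_1)+1/P(\alpha_2)<0$. The mirror argument applies to $G_1$.

Finally, we introduce the fluctuations, which act in the Fock space over $\psi^\perp$ with vacuum $|0\rangle$. For $k\ne0,1$ and $h\in\psi^\perp$, write $d\zeta_k[h]=\langle\mathsf u_k,h\rangle+\langle h,\mathsf v_k\rangle$ with $\mathsf u_k,\mathsf v_k\in\psi^\perp$. Set

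$$b_k=a(\mathsf u_k)+a^\dagger(\mathsf v_k),\qquad\xi=a(\chi)+a^\dagger(\chi),\qquad\chi=(-i\partial_\theta-\ell)\psi.$$

By (C3), $dx$, $d\vartheta$ and the $d\zeta_k$, with $\vartheta=\arg\zeta_1-\arg\zeta_0$, are canonical coordinates that identify $\psi^\perp$ with $\mathbb R^2\times\ell^2$. Hence the $b_k$ are independent boson operators commuting with $\xi$, which is the quantization of $dx$. Define

$$T_A=\frac{2\pi N}{|\Omega'|},\qquad Y=\frac{2\pi}{|\Omega'|}\Big[\frac{\Omega''}2\xi^2+\sum_{k\ne0,1}\omega_k'\,b_k^\dagger b_k+e_1'\Big],\tag{8}$$

where $e_1(\ell)=\frac12\oint_{\Gamma_0\cup\Gamma_1}y\,(\partial_zW)\cot p$.

**Theorem.** *Fix $\gamma>0$, $0<\ell<1$, and an observable $A$ with $m\ge1$. Write $mt/T_A=j+r$, with $j$ an integer and $|r|\le1/2$, and put $v=2\pi r\sqrt N$. For any $t_N=o(N^{3/2})$, uniformly in $|t|\le t_N$,*

$$\langle A\rangle_t=A(\psi)\,e^{im\Omega t}\,(-1)^{jm}e^{2\pi ijN\ell}\,\langle0|e^{-iv\xi+ijY}|0\rangle+o(1).\tag{9}$$

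*The vacuum expectation value equals $h_je^{-s_jv^2/2}$, where $h_j\ne0$ and $\operatorname{Re}s_j>0$. The heights $|h_j|$ are given by Eq. (20) and have the following properties.*

*(a) For each $\ell$, $|h_1|<1$ for all $\gamma$ outside a discrete set. In particular, this holds for all sufficiently small $\gamma>0$.*

*(b) If $\Omega''\ne0$, which is the case for almost all $(\gamma,\ell)$, then $|h_j|=O(|j|^{-1/2})$.*

*(c) For $\ell=1/2$, $\limsup_{j\to\infty}|h_j|=1$.*

Negative $m$ follows by taking adjoints. For $m=0$, the proof gives $\langle A\rangle_t=A(\psi)+o(1)$.

## 5. Many-body eigenstates

We use two known properties of the Hamiltonian (1).

**(Q1)** [18] There is an orthonormal eigenbasis labelled by occupation numbers $n=(n_k)_{k\in\mathbb Z}$ with $\sum n_k=N$. Let $k_1\le\dots\le k_N$ list each $k$ exactly $n_k$ times. The rapidities $\lambda_1<\dots<\lambda_N$ solve
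$$\lambda_i=k_i+\frac1\pi\sum_{l\ne i}\arctan\frac c{\lambda_i-\lambda_l}.$$
The energy is $E=\sum\lambda_i^2$, and the angular momentum is $L=\sum\lambda_i=\sum kn_k$.

**(Q2)** [19] The normal-ordered transfer matrix $\hat\Delta(z)$ is diagonal in this basis. Its eigenvalues are the entire functions
$$\Lambda_n(z)=e^{-i\pi z}\prod_i\Big(1+\frac{ic}{z-\lambda_i}\Big)+e^{i\pi z}\prod_i\Big(1-\frac{ic}{z-\lambda_i}\Big).$$

The Dyson series of $\Delta(z;u)$ has $\|F_l\|\le C^l/\sqrt{(2l)!}$, locally uniformly in $z$. Equation (3) therefore applies to $\hat\Delta(z)$.

Put $W_n=c\sum_i(z-\lambda_i)^{-1}$. Then

$$\Lambda_n=2e^V\cos(\pi z-U),\tag{10}$$

where, at a fixed distance from the rapidities,
$$U=\sum_i\arctan\frac c{z-\lambda_i}=W_n-\frac{c^2}6W_n''+O(c^4),$$
$$V=\frac12\sum_i\ln\Big(1+\frac{c^2}{(z-\lambda_i)^2}\Big)=-\frac c2W_n'+O(c^3).$$

We first locate the rapidities. Take the rectangle $z_{-K-1}\le\operatorname{Re}z\le z_{K+1}$, $|\operatorname{Im}z|\le\kappa$, with $\kappa$ large. Let $\mathcal C$ be its part at distance at least $\rho$ from the gaps, with $\rho$ so small that $\Gamma$ lies in the interior of $\mathcal C$. Let $d$ be the maximum of $|\Lambda_n-\Delta|$ on the rectangle.

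We claim that there is a $\delta>0$ such that, for $d\le\delta$ and large $N$,

$$W_n-W=O(d+c)\quad\text{on }\mathcal C,\tag{11}$$

and $\Gamma_k$ encloses exactly the rapidities with $k_i=k$.

On the real axis, put $p_N=\pi z-U$. By (Q1), this function increases from $\pi(k_i-\frac12)$ to $\pi(k_{i+1}+\frac12)$ between $\lambda_i$ and $\lambda_{i+1}$. Its one-sided slope at $\lambda_i$ exceeds $1/c$. Taking $z\to\lambda_i$ in Eq. (10) thus gives $|\Lambda_n(\lambda_i)|>2$. Since $|\Delta|<2$ inside the bands, for small $\delta$ every rapidity in the rectangle is within $\rho/2$ of a gap.

Equation (10) now gives $\cos(\pi z-W_n)-\cos p=O(d+c)$ on $\mathcal C$. On this compact connected set $\sin p\ne0$. Hence, at each point, $|W_n-W|$ is either $O(d+c)$ or larger than a fixed constant. The first alternative holds at $\operatorname{Im}z=\kappa$, where both functions are small and $|\sin p|$ is large. By continuity it holds everywhere, which is Eq. (11).

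Now evaluate $p_N$ at the two band points where $p=\pi(k+\frac14)$ and $p=\pi(k+\frac34)$. The range of $p_N$ stated above shows that rapidities to the left of this band have $k_i\le k$. Those to the right have $k_i\ge k+1$. This proves the claim.

We next show that $\Psi_0$ contains only a few rapidities outside $\Gamma_0\cup\Gamma_1$. Probabilities and averages refer to the weights $|\langle n|\Psi_0\rangle|^2$. Equation (3) gives $\|(\hat\Delta(z)-\Delta(z))\Psi_0\|^2=O(1/N)$. By Cauchy's formula on a larger contour, the mean of $d^2$ is then $O(1/N)$ for each $K$.

Take $K=1$ and $d\le\delta$. On $\Gamma_0\cup\Gamma_1$ we have
$$\Lambda_n-\Delta=2(W_n-W)\sin p+O(d^2+c).$$
Multiply by $y/\sin p$, which is holomorphic inside these circles, and integrate. The left side drops out.

The integral $\oint y(z)/(z-\lambda)$ equals the polynomial part $\lambda^2-\Omega\lambda+\text{const}$ of $y$ when $\lambda$ is inside. When $\lambda$ is outside, $y(\lambda)$ must be subtracted. Using (C2) for the integral of $yW$, we obtain

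$$E-Ne-\Omega(L-N\ell)=\sum_{k_i\ne0,1}y(\lambda_i)+O(1+Nd^2).\tag{12}$$

For $d>\delta$, the left side is at least $-CN\ge-C'Nd^2$. Its overall mean is $-\pi\gamma\int|\psi|^4<0$. Moreover, $y(\lambda_i)\ge(1+\lambda_i^2)/C$ in the sum. It follows that the mean of $1_{d\le\delta}\sum_{k_i\ne0,1}(1+\lambda_i^2)$ is bounded uniformly in $N$.

Put $\xi_N=(L-N\ell)/\sqrt N$, which has variance $\sigma^2=\|\chi\|^2$. Call an eigenstate *regular* if

$$d\le B/\sqrt N,\qquad|\xi_N|\le B,\qquad\sum_{k\ne0,1}n_k\le B,\qquad n_k=0\ \text{ for }|k|>K.\tag{13}$$

Markov's inequality and the localization of the rapidities give the following. For every $\varepsilon>0$ and all sufficiently large $K$, there is a $B$ such that regular states have probability at least $1-\varepsilon$ for large $N$. Below we always let $N\to\infty$ first and $\varepsilon\to0$ afterwards.

We write $J=(n_k)_{k\ne0,1}$. An eigenstate is determined by $(L,J)$.

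## 6. Energies and populations

For a regular state, $W_n$ belongs to $\mathcal X$ and has periods $I=n/N$. Since $\Pi\Lambda_n=0$, Eq. (10) gives

$$\Phi(W_n)=\big(c\,\Pi R_1+c^2\,\Pi R_2+O(c^3),\ I\big),\qquad R_1=\tfrac12W_n'\cos(\pi z-W_n).$$

Here $R_2$ is an entire function of $z$, $W_n$, $W_n'$ and $W_n''$. By Eq. (11) we may apply $\Phi^{-1}$, which gives $W_n=w_0(I)+O(c)$. Cauchy's estimates give the same for the derivatives on slightly larger circles. We insert this into $R_1$, invert on the larger circles, and repeat once more. The result is

$$W_n=w_0(I)+c\,w_1(I)+c^2w_2(I)+O(c^3),\tag{14}$$

with $w_1$ and $w_2$ analytic in $I$ and independent of $N$.

At $I^*$, the function $w_1$ has zero periods and satisfies $\Pi(2w_1\sin p-W'\cos p)=0$. It can have at most a simple pole at $z_k$, and the vanishing period excludes this. Its $z^{-1}$ and $z^{-2}$ coefficients vanish, since $w_0$ already reproduces $N$ and $L$ exactly. Multiplying by $y/\sin p$ and integrating over $\Gamma_0\cup\Gamma_1$ shows that its $z^{-3}$ coefficient is $e_1(\ell)$. This holds for every $\ell$.

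The $z^{-3}$ coefficient of Eq. (14) now gives, with $x=L/N$,

$$E(L,J)=Ne(x)+\sum_{k\ne0,1}\omega_k(x)n_k+e_1(x)+\frac{e_2(x,J)}N+O(N^{-2}),$$

where $e_2$ is analytic in $x$. Let $Y(\xi,J)$ denote the function in Eq. (8) with $b_k^\dagger b_k$ replaced by $n_k$. Expanding around $x=\ell$, we find for two regular states

$$E(L+m,J)-E(L,J)=\varpi_m+O(N^{-3/2}),\tag{15}$$

where
$$\varpi_m=m\Omega+\frac mN\Big[\Omega'\Big(L-N\ell+\frac m2\Big)+\frac{|\Omega'|}{2\pi}Y(\xi_N,J)\Big].$$

To find the populations, we read off $n_k$ from the transfer matrix at the closed gap $z_k$. The function $2(-1)^k\cos(\pi z-w_0(I))$ continues holomorphically inside $\Gamma_k$. By Eq. (6), its value at $z_k$ is

$$2+2\pi\gamma\,p'(z_k)I_k-\big(\pi\gamma(x-\ell)/\omega_k\big)^2+\dots\tag{16}$$

The omitted terms are of third order when $x-\ell$ is counted as first order and the $I_l$, $l\ne0,1$, as second order.

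By Eqs. (10) and (14), the correction of order $c$ to $\Lambda_n$ is $c(2w_1\sin p-W'\cos p)$. At $z_k$ this equals $(-1)^kc\,(p'(z_k)-\pi)$. Hence $\hat T_k=N[(-1)^k\hat\Delta(z_k)-2]$ has on regular states the eigenvalues

$$T_k=2\pi\gamma\,p'(z_k)\big(n_k+\tfrac12\big)-(\pi\gamma\,\xi_N/\omega_k)^2-\pi^2\gamma+o(1),\tag{17}$$

where $p'(z_k)>0$.

We now compute the limit of $\hat T_k$ as an operator. Put $f=(-1)^k\Delta(z_k;\cdot)$. Since $\mathsf M(2\pi)=(-1)^k$, the Dyson expansion around $\psi$ gives

$$f(\psi+h)=2+Q(h)+O(\|h\|^3),\qquad Q(h)=\tfrac12\operatorname{tr}\Big(\int\mathsf M^{-1}\,\delta\mathcal U(h)\,\mathsf M\,d\theta\Big)^2.$$

The linear term is absent because $\delta\mathcal U$ is traceless. Since $\operatorname{tr}\delta\mathcal U(h)^2=2\pi\gamma|h|^2$, the trace of $Q$ over the real Hilbert space $L^2$ is $4\pi^2\gamma$. Phase invariance gives $Q(i\psi)=0$.

On $\psi^\perp$, Eq. (16) gives
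$$Q=2\pi\gamma\,p'(z_k)|d\zeta_k|^2-(\pi\gamma\,dx/\omega_k)^2.$$
This follows first for directions tangent to finite-gap families and then for all directions by density.

Identify $N$-body states with Fock states over $\psi^\perp$ by removing the particles in $\psi$ [20]. Then $\Psi_0$ becomes $|0\rangle$. Let $\mathcal D$ consist of the vectors with finitely many excitations, built from smooth orbitals. In $\hat f$, split each field operator into its components along $\psi$ and $\psi^\perp$.

On a fixed vector of $\mathcal D$, the terms of degree $l$ with at least three components in $\psi^\perp$ are bounded by $C^l\|F_l\|N^{-3/2}$. The terms with one such component cancel to the same order, because the gradient of $f$ vanishes. Those with two give ${:}Q{:}/N$.

Those with none give $2-\frac1{2N}\sum_ll(l-1)f_l(\psi)+O(N^{-2})$, where $f_l$ is the term of degree $l$. Here we used $\sum_llf_l(\psi)=0$. Differentiating $f(\sqrt s\,\psi)$ twice at $s=1$ gives $\sum_ll(l-1)f_l(\psi)=Q(\psi)/2$. Therefore $\hat T_k\to{:}Q{:}-Q(\psi)/4$ on $\mathcal D$.

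Passing from normal to symmetric ordering adds one quarter of the trace over $\psi^\perp$, which is $\pi^2\gamma-Q(\psi)/4$. Thus

$$\hat T_k\to2\pi\gamma\,p'(z_k)\big(b_k^\dagger b_k+\tfrac12\big)-(\pi\gamma\,\xi/\omega_k)^2-\pi^2\gamma.\tag{18}$$

Similarly, $\xi_N\to\xi$ on $\mathcal D$.

The vectors in $\mathcal D$ are analytic for all finite real linear combinations of these limits. Such combinations therefore converge in the strong resolvent sense. Consequently, bounded continuous functions of finitely many of these commuting operators converge strongly.

Compare Eqs. (17) and (18), and use that the states (13) have probability close to one. We conclude that $\sum b_k^\dagger b_k$ is almost surely finite in the vacuum, and that

$$1_J\Psi_0\to1_{\{b_k^\dagger b_k=n_k\ \forall k\}}|0\rangle\quad\text{in norm}.$$

Here $1_J$ projects on the eigenstates with the given $J$. The subspace on which $\sum b_k^\dagger b_k<\infty$ is invariant under the Weyl operators generated by finitely many of our canonical coordinates. These act irreducibly, so this subspace is the whole Fock space, and $Y$ is well defined.

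We also need a local limit theorem for $L$. The density has minimal period $2\pi$, so $|\langle\psi,\psi(\cdot+\theta)\rangle|\le e^{-\theta^2/C}$ for $|\theta|\le\pi$. For a vector in $\mathcal D$, the characteristic function of $L$ is therefore bounded by $C(1+N\theta^2)^Ce^{-N\theta^2/C}$. Indeed, all but finitely many particles contribute the overlap above. Each excited orbital paired with $\psi$ contributes $O(\sqrt N|\theta|)$.

Fourier inversion, dominated convergence and Scheffé's lemma now show that the histogram of $\xi_N$, with bins of width $N^{-1/2}$, converges in $L^1$ to the density of $\xi$. The $L^1$ distance between two such distributions is at most twice the distance between the unit vectors. The conclusion thus extends to $1_J\Psi_0$. Its histogram converges in $L^1$ to a function $f_J(\xi)$, and the $f_J$ form the joint distribution of $\xi$ and the $b_k^\dagger b_k$ in the vacuum.

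## 7. Collapses and revivals

We first show that $\hat A$ asymptotically conserves $J$. Take any sequence of regular eigenstates $|\beta\rangle$ with $N\to\infty$. Their kinetic energy per particle is bounded. By the quantum de Finetti theorem [21], along a subsequence all reduced density matrices converge in trace norm to $\int|u^{\otimes l}\rangle\langle u^{\otimes l}|\,d\nu(u)$. Here $\nu$ is a probability measure on the unit sphere.

Equation (3) then gives $\|\hat g|\beta\rangle\|^2\to\int|g|^2d\nu$. Taking $g=\Delta(z;\cdot)-\Delta(z)$ shows that $\nu$ is supported on functions with the same discriminant as $\psi$. By (C3), these are the phase multiples and rotations of $\psi$.

The gradient of $\Delta(z_k;\cdot)$ vanishes on this set. Hence Eq. (3) gives $\|[\hat T_k,\hat A]|\beta\rangle\|\to0$, uniformly over regular states.

Now let $|\beta\rangle=|L,J\rangle$ and $|\beta'\rangle=|L+m,J'\rangle$ be regular, with $n_k\ne n_k'$ for some $k\ne0,1$. By Eq. (17), their eigenvalues of $\hat T_k$ differ by an amount bounded away from zero. Therefore $\langle\beta'|\hat A|\beta\rangle\to0$ uniformly. Each block of $\hat A$ between given $J$ and $J'$ is a weighted shift in $L$, so its norm also tends to zero.

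Project $\Psi(t)$ on the regular states, which costs $O(\sqrt\varepsilon)$ at all times. Drop the finitely many blocks with $J\ne J'$, and use Eq. (15) in the others. Restoring the dropped blocks and removing the projection gives

$$\langle A\rangle_t=\langle\Psi_0,\hat A\,e^{it\varpi_m}\Psi_0\rangle+o(1)=A(\psi)\,\langle\Psi_0,e^{it\varpi_m}\Psi_0\rangle+o(1)\tag{19}$$

for $|t|\le t_N$. In the last step we used $\hat A^\dagger\Psi_0=\overline{A(\psi)}\Psi_0+O(N^{-1/2})$.

Since $L$ is an integer and $\Omega'<0$,
$$e^{it\varpi_m}=e^{im\Omega t}(-1)^{jm}e^{2\pi ijN\ell}\;e^{-i\pi rm}\,e^{-iv\xi_N+i(j+r)Y(\xi_N,J)}.$$

We have $j=o(\sqrt N)$, so $(j+r)Y$ varies by $o(1)$ across one bin in a bounded range of $\xi$. Averaging $e^{-iv\xi}$ over a bin produces the factor $\sin(\pi r)/(\pi r)\ge2/\pi$. By the local limit theorem, the mean of the last two factors is thus

$$e^{-i\pi rm}\frac{\pi r}{\sin\pi r}\sum_J\int f_J(\xi)\,e^{-iv\xi+i(j+r)Y(\xi,J)}\,d\xi+o(1).$$

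Along sequences with $r\to0$, this differs by $o(1)$ from $\langle0|e^{-iv\xi+ijY}|0\rangle$. If $r$ stays away from zero, then $|v|\gg1+|j|$. Both expressions then tend to zero, by integration by parts after approximating $f_J$ by smooth compactly supported functions. This proves Eq. (9).

We turn to the heights. Put $\varphi_k=2\pi\omega_k'/|\Omega'|$. The unitary $e^{ijY}$ implements the bounded symplectic map $S_j$ of $\psi^\perp$ given by

$$dx\mapsto dx,\qquad d\vartheta\mapsto d\vartheta+\frac{2\pi j\,\Omega''}{|\Omega'|}dx,\qquad d\zeta_k\mapsto e^{ij\varphi_k}d\zeta_k.$$

Let $S_j^-$ be its antilinear part. By the Shale–Berezin theorem [22], $S_j^-$ is Hilbert–Schmidt, and $e^{ijY}|0\rangle=h_j\exp(-\frac12a^\dagger\mathcal K_ja^\dagger)|0\rangle$, with $\|\mathcal K_j\|<1$ and

$$|h_j|=\det\big(1+S_j^{-\dagger}S_j^-\big)^{-1/4}>0.\tag{20}$$

Normal ordering of $e^{-iv\xi}$ then gives the envelope $h_je^{-s_jv^2/2}$, with $s_j=\sigma^2-\langle\chi\otimes\chi,\mathcal K_j\rangle$. Its real part is positive because $\|\mathcal K_j\|<1$.

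For the dark wave, $\ell=1/2$, the parameters are explicit. Here $\Omega=1$ and $\psi\propto e^{i\theta/2}\operatorname{sn}(\mathbf K\theta/\pi\,|\,\eta)$, where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals with parameter $\eta$. Evaluating Eq. (5) at $\theta=0$ gives
$$y^2=\big[(z-\tfrac12)^2-(1+\eta)\mathbf K^2/\pi^2\big]^2-4\eta\mathbf K^4/\pi^4.$$
Hence $P(\alpha_i)=\gamma\pm2\sqrt\eta\,\mathbf K^2/\pi^2$, each sign occurring twice. Normalization and Eq. (7) give

$$\gamma=\frac{2\mathbf K(\mathbf K-\mathbf E)}{\pi^2},\qquad T_A=\pi N\Big[\frac{\eta\,\mathbf K^2}{(\mathbf K-\mathbf E)^2}-1\Big].\tag{21}$$

For small $\gamma$, $T_A=(\pi N/\gamma)[1+\gamma/2+O(\gamma^2)]$. For large $\gamma$, $T_A\simeq N\sqrt{8/\gamma}$.

To prove (a), suppose that $|h_1|=1$. Then $|0\rangle$ is an eigenvector of $e^{iY}$, so $\langle0|\xi b_2|0\rangle=e^{i\varphi_2}\langle0|\xi b_2|0\rangle$. Since $[b_2,\xi]=0$, this expectation value equals $\frac12d\zeta_2[\chi]$. Therefore

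$$(e^{i\varphi_2}-1)\,d\zeta_2[\chi]=0.\tag{22}$$

The map in (C3) is obtained from the one for $\gamma=1$ by rescaling $u$ with $\sqrt\gamma$, and it is odd. The left side of Eq. (22) is thus analytic in $\gamma$, and it suffices to show that it is nonzero for small $\gamma$.

To first order, $\mathcal E=\sum k^2I_k+\gamma(\sum I_k)^2-\frac\gamma2\sum I_k^2$. This gives $\Omega'=-2\gamma+O(\gamma^2)$ and $\omega_k'=(2k-1)\gamma+O(\gamma^2)$, so $\varphi_2\to3\pi$.

In terms of the Fourier coefficients $u_k$,
$$\zeta_2=u_2+\tfrac\gamma2u_1^2\bar u_0+\dots$$
The omitted terms are $O(\gamma^2)$, or $\gamma$ times cubic monomials that contain a mode other than $0$ and $1$. The displayed monomial is the only one in these two modes allowed by symmetry. Its coefficient follows from $i\dot\zeta_2=(4+O(\gamma))\zeta_2$ and $i\dot u_2=4u_2+\gamma u_1^2\bar u_0+\dots$.

At $\psi$ we have $\zeta_2=0$ and $u_k=O(\gamma)$ for $k\ne0,1$, while $\chi$ has the coefficients $(k-\ell)u_k$. Hence $d\zeta_2[\chi]=-\gamma\ell\,u_1^2\bar u_0+O(\gamma^2)$, which is nonzero for small $\gamma$. This proves (a).

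For (b), if $\Omega''\ne0$ then $\|S_j\|$ grows linearly with $|j|$. Since $\|S_j\|\le1+2\|S_j^-\|$, Eq. (20) gives $|h_j|\le\|S_j^-\|^{-1/2}=O(|j|^{-1/2})$.

The analytic function $\Omega''(\gamma,\ell)$ is not identically zero. As $\ell\to0$, the $\alpha_i$ tend to $\pm\sqrt{2\gamma}$ and, twice, to $\sqrt{1+2\gamma}$. Thus $\Omega\to\sqrt{1+2\gamma}$. If $\Omega$ were linear in $\ell$, we would have $\Omega'=2(1-\sqrt{1+2\gamma})$, which contradicts Eq. (21) at large $\gamma$. Hence $\Omega''\ne0$ almost everywhere.

For (c), the symmetry $u\mapsto e^{i\theta}\bar u$ gives $\Omega(1-\ell)=2-\Omega(\ell)$, so $\Omega''(1/2)=0$. Then $Y$ has a discrete distribution, and $h_j$ is almost periodic with $h_0=1$. This completes the proof of the theorem.

## 8. Experimental relevance

The kinetic energy bounds the density in $H^1$ at all times. Equation (9) can therefore be summed over $m$, and it determines the density uniformly in $\theta$. Three consequences could be tested.

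First, for $j=0$ the $m$th harmonic decays as $\exp[-m^2\Omega'^2\sigma^2t^2/(2N)]$. The first harmonic is halved at

$$\tau_s=\frac{\sqrt{2N\ln2}}{\sigma|\Omega'|}.$$

At weak coupling, $\sigma^2\to\ell(1-\ell)$ and $\Omega'\simeq-2\gamma$, which recovers the result of Ref. [3].

Second, at $t=T_A$ the reduced density matrices are those of a mixture of solitary waves, rotated by the random angle $\Omega T_A+\pi+2\pi N\ell+Y$. A quasiparticle in mode $k$ adds the angle $\varphi_k$. This angle tends to $(2k-1)\pi$ as $\gamma\to0$. At weak coupling, one unpaired quasiparticle thus puts the revived density minimum on the opposite side of the ring.

Third, when $t/T_A$ is a reduced fraction with denominator $s$, only the harmonics divisible by $s$ survive. The relative height $|h_j|$ depends on $j$ alone. In particular, the second harmonic at $T_A/2$ and the first harmonic at $T_A$ recover the same fraction $|h_1|$ of their initial values.

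For $\gamma=0.2$ and $\ell=1/2$, the expansion of Eq. (21) gives $T_A/2\approx8.6N$, against $7.9N$ in the two-state model. Reference [3] reports small additional oscillations near $t\approx9(N-1)$ and a slightly reduced revival. Both observations are consistent with our result. The theorem gives no convergence rate, however, so it does not bound the error at $N=16$. It also assumes a lossless, strictly one-dimensional ring.

## 9. Summary and conclusions

We have determined the large-$N$ evolution of a solitary-wave product state in the untruncated model, for every coupling and for times $o(N^{3/2})$. The time scales $1$, $\sqrt N$ and $N$ found in Ref. [3] persist, with coefficients given by the mean-field wave.

The perfect revival of the two-state model generically does not persist. The level spacing depends at order $1/N$ on the quasiparticle numbers and on the square of the scaled angular-momentum fluctuation. Their joint distribution gives the heights in Eq. (20). These heights decay for almost all parameters, whereas for the dark wave they return arbitrarily close to one.

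Times of order $N^{3/2}$ and longer, convergence rates, and the stirred initial states of Ref. [3] are not covered by our result.
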